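\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Holomorphic Means and Retracts of Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a holomorphic retract of a bounded convex domain need not be
biholomorphic to a convex domain. Examples of dimension $n$ exist in smoothly
bounded strongly convex domains of $\C^N$ exactly when $2\le n<N$. We also
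construct a bounded domain in $\C^2$ that carries symmetric holomorphic means
of all orders, yet is not a retract of any finite-dimensional convex domain.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{holomorphic mean} of order $k$ on a domain $\Omega\subseteq\C^n$ is a
symmetric holomorphic map $m:\Omega^k\to\Omega$ with $m(p,\ldots,p)=p$. The
domain is a \emph{retract} of a domain $D\subseteq\C^N$ if there are holomorphic
maps $\iota:\Omega\to D$ and $r:D\to\Omega$ with $r\circ\iota=\mathrm{id}$. A
\emph{convex model} of $\Omega$ is a biholomorphism onto a convex domain, bounded
or not. Since arithmetic means can be transported by $\iota$ and $r$, we have
\[
\text{convex model}\ \Longrightarrow\ \text{retract of a convex domain}\
\Longrightarrow\ \text{means of all orders}.
\]

Holomorphic means on plane domains go back to Aumann \cite{Au}. In several
variables the three properties bear on the problem of recognizing convex domains
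up to biholomorphism. Lempert's theorem on the equality of the Carath\'eodory and
Kobayashi distances \cite{Le} passes from a convex domain to its retracts, and by
Vigu\'e \cite{Vi} the retracts of a bounded convex domain are the nonempty fixed
point sets of its holomorphic self-maps. Costara \cite{Co} showed that the
symmetrized bidisc, which satisfies the conclusion of Lempert's theorem, has no
convex model, and Edigarian \cite{Ed} showed that it is not exhausted by domains
that have one. The obstruction there can be stated as the absence of a
holomorphic mean (see \cite[Section 2]{Za}). It therefore refutes all three
properties at once, and leaves open whether either implication can be reversed.

The retracts of convex domains that have been classified all have convex models.
This is so for retracts of dimension one, for retracts of the polydisc \cite{HS},
and for retracts through the origin of a bounded balanced convex domain, hence
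for all retracts of bounded symmetric domains; see \cite{BM} and \cite{GZ} for
recent accounts. Being a retract of a convex domain has also been studied in its
own right, for instance for the tetrablock \cite{AWY}. We cannot point to a
printed formulation of the two converse questions, and we know of no earlier
example separating any two of the three properties.

We prove that neither implication can be reversed. For all $2\le n<N$ there is a
smoothly bounded strongly convex domain in $\C^N$ with an $n$-dimensional retract
that has no convex model, and this range of dimensions is exact (Theorem
\ref{T:main}). There is also an analytic polyhedron in $\C^2$ that has holomorphic
means of all orders and is not a retract of a convex domain in any $\C^N$
(Theorem \ref{T:infinite}). The examples are obtained by perturbing the vector
$q-p$ from $p$ to $q$ and taking domains that are convex for the perturbed vector.

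Section 2 constructs means of all orders on such domains by a contraction
argument, and Section 3 realizes the domains as retracts when the perturbation has
finite rank. Sections 4 and 5 supply the obstructions: a Levi-flat face of the
boundary imposes identities on every mean, and these identities survive
exhaustion. In Section 6 we combine the two halves to obtain retracts without
convex models. Section 7 treats polyhedra with three faces and separates means
from retracts.

\section{Barycenters}

We write $\D$ for the unit disc, $P=(2\D)^n$ and $P'=(3\D)^n$. For a real function
$u$, the symbol $du_p$ denotes its real differential at $p$.

\begin{definition}
A \emph{displacement} on a domain $\Omega\subseteq\C^n$ is a holomorphic map
$X:\Omega\times\Omega\to\C^n$ with $X(p,p)=0$ and $D_qX(p,p)=I$. For a smooth real
function $u$ we set
\[
B_X(u;p,q)=u(q)-u(p)-du_p\bigl(X(p,q)\bigr).
\]
\end{definition}

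For the standard displacement $X_0(p,q)=q-p$ we write $B_0$, and $B_0(u)\ge0$ says
that $u$ is convex. In this section and the next, $X_\ve$ is a family of
displacements on $P'$ that converges uniformly to $X_0$ as $\ve\to0$, and $X=X_\ve$.

\begin{definition}\label{D:poly}
An \emph{$X$-polyhedron} is a nonempty set
\[
R=\{p\in P: u_j(p)<1 \text{ for } 1\le j\le l\},\qquad l\ge n,
\]
where the $u_j$ are real-analytic on $P'$ and, for all $p,q\in P$,
\begin{itemize}
\item[(i)] $u_j(p)=|p_j|^2$ and $B_X(u_j;p,q)\ge\frac12|q_j-p_j|^2$ if $j\le n$;
\item[(ii)] $B_X(u_j;p,q)\ge0$ if $j>n$.
\end{itemize}
On $R$ we put $U=-\sum_j\log(1-u_j)$, and $R_c=\{U<c\}$ for $c>\inf U$.
\end{definition}

Note that $R\subseteq\D^n$ and that $U\to\infty$ at $\partial R$. Thus the $R_c$ are
relatively compact in $R$ and exhaust it.

\begin{lemma}\label{L:U}
Each $u_j$ is plurisubharmonic on $P$, and
\begin{equation}\label{E:U}
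B_X(U;p,q)\ge\tfrac12|q-p|^2\qquad(p,q\in R).
\end{equation}
Each $R_c$ has real-analytic strongly pseudoconvex boundary $\{U=c\}$.
\end{lemma}

\begin{proof}
The function $B_X(u_j;p,\cdot)$ differs from $u_j$ by a pluriharmonic function and
has a minimum at $p$. Hence the Levi form of $u_j$ at $p$ is nonnegative. By
convexity of $s\mapsto-\log(1-s)$,
\[
B_X(U;p,q)\ge\sum_j\frac{B_X(u_j;p,q)}{1-u_j(p)},
\]
which gives \eqref{E:U} because $0<1-u_j\le1$ for $j\le n$. The Levi form of $U$ is
then positive definite, by the argument just used. By \eqref{E:U} a critical point
of $U$ is a global minimum, so $c$ is a regular value.
\end{proof}

\begin{lemma}\label{L:bary}
Let $\ve$ be small. For $q^1,\ldots,q^k\in\D^n$ and weights $t_a\ge0$ of sum $1$, the
equation
\begin{equation}\label{E:bary}
\sum_a t_aX(p,q^a)=0
\end{equation}
has a unique solution $p\in P$, which is holomorphic in the points and continuous
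in the weights. If $X_j(p,q)=0$ whenever $p_j=q_j$, and the $q^a$ have a common
$j$th coordinate, then the solution has that coordinate too.
\end{lemma}

\begin{proof}
The solutions are the fixed points of $T(p)=p+\sum t_aX(p,q^a)$. As $\ve\to0$, the
difference $T(p)-\sum t_aq^a$ tends to $0$ on $P'$, uniformly in $k$, the points and
the weights. By the Cauchy estimates, $T$ is for small $\ve$ a
$\frac12$-contraction of $\overline P$ into $P$. Its fixed point is the uniform limit
of the iterates of $0$, which gives the regularity. Under the last hypothesis $T$
preserves the corresponding slice of $\overline P$, so the fixed point lies in it.
\end{proof}

We call the solution the \emph{barycenter} of the weighted points.

\begin{proposition}\label{P:means}
For small $\ve$, every $X$-polyhedron $R$ and each of its subsets $R_c$ is closed
under barycenters, is connected, and has holomorphic means of all orders.
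\end{proposition}

\begin{proof}
Let $p$ be a barycenter of points $q^a\in R$. Averaging the inequalities
$B_X(u_j;p,q^a)\ge0$ and using \eqref{E:bary}, we get $u_j(p)\le\sum t_au_j(q^a)<1$.
Thus $p\in R$, and then \eqref{E:U} gives $U(p)\le\sum t_aU(q^a)$. Barycenters with
weights $1-t,t$ form a path between any two points, and barycenters with equal
weights are holomorphic means.
\end{proof}

\begin{remark}
Equation \eqref{E:bary} is modelled on Karcher's equation for the Riemannian center
of mass \cite{Ka}, in which $X(p,q)=\exp_p^{-1}q$.
\end{remark}

\section{Retractions}

When $X(p,q)$ depends on $q$ through finitely many functions, a barycenter depends
only on the averages of those functions. This leads to a retraction. Let
$\pi:\C^N\to\C^n$ be the projection onto the first $n$ coordinates.

\begin{definition}
The family $X_\ve$ \emph{factors through} $\C^N$ if
\[
X_\ve(p,q)=L_\ve(p)\bigl(\iota_\ve(q)-\iota_\ve(p)\bigr),
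\]
where the $\iota_\ve:P'\to\C^N$ are holomorphic and uniformly bounded, the $L_\ve$ are
holomorphic $n\times N$ matrix functions, and $L_\ve\to\pi$ and
$\pi\circ\iota_\ve\to\mathrm{id}$ uniformly on $P'$.
\end{definition}

Assume this, and drop the subscript $\ve$. Fix $M$ with $|\iota|\le M/2$ for all $\ve$,
and set
\[
\rho_0(w)=\max_{j\le n}|w_j|^2+\frac{|w|^2}{M^2}-2,\qquad W=\{\rho_0<0\}.
\]
Then $W$ is a bounded convex domain, $\pi(W)\subseteq(\sqrt2\,\D)^n$, and
$\iota(\overline\D{}^n)\subset W$ for small $\ve$.

\begin{lemma}\label{L:r}
For small $\ve$ there is a holomorphic map $r:W\to P$ with $r\circ\iota=\mathrm{id}$ on
$\D^n$ and
\begin{equation}\label{E:r}
L(p)\bigl(w-\iota(p)\bigr)=0\quad\text{for } p=r(w).
\end{equation}
\end{lemma}

\begin{proof}
The map $p\mapsto p+L(p)(w-\iota(p))$ tends to the constant $\pi w$, uniformly for
$p\in P'$ and $w\in W$. For small $\ve$ it is therefore a $\frac12$-contraction of
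$\overline P$ into $P$. Let $r(w)$ be its fixed point. As before $r$ is holomorphic,
and $q$ is the fixed point when $w=\iota(q)$.
\end{proof}

\begin{theorem}\label{T:retract}
Suppose that $X_\ve$ factors through $\C^N$. Let $\ve$ be small and let $R$ be an
$X$-polyhedron.
\begin{itemize}
\item[(i)] $R$ is a retract of a bounded convex domain in $\C^N$.
\item[(ii)] Each $R_c$ is a retract of a bounded strongly convex domain in $\C^N$
with $C^\infty$ boundary.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $D$ be the set of $w\in W$ such that
\[
(du_j)_p\bigl(L(p)(w-\iota(p))\bigr)<0\quad
\text{whenever } p\in\overline R \text{ and } u_j(p)=1.
\]
The set $D$ is convex, and it is open because $p$ ranges over a compact set. For
$w=\iota(q)$ with $q\in R$, the left side equals $(du_j)_p(X(p,q))\le u_j(q)-1<0$.
Thus $\iota(R)\subseteq D$. By \eqref{E:r} the connected set $r(D)$ misses
$\partial R$. Since it contains $R$, it equals $R$.

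(ii) Let $\Sigma=\partial R_c$. Choose $\eta>0$ with
$\eta|\iota(q)-\iota(p)|^2\le\frac14|q-p|^2$ on $\overline\D{}^n$, and define
\begin{align*}
G(p,w)&=dU_p\bigl(L(p)(w-\iota(p))\bigr)+\eta|w-\iota(p)|^2,\\
\rho(w)&=\max\Bigl\{\rho_0(w),\ \max_{p\in\Sigma}G(p,w)\Bigr\}.
\end{align*}
Then $\rho(w)-\eta'|w|^2$ is convex for $\eta'=\min\{\eta,M^{-2}\}$. If $\rho(w)<0$,
then $w\in W$, and $r(w)\notin\Sigma$ by \eqref{E:r}.

For $p,q\in\Sigma$, inequality \eqref{E:U} gives $G(p,\iota(q))\le-\frac14|q-p|^2$,
while $G(q,\iota(q))=0$. So $G(\cdot,\iota(q))$ has a unique maximum point on the
compact manifold $\Sigma$, and it is nondegenerate. By the implicit function
theorem, $\max_pG(p,w)$ is smooth near $\iota(\Sigma)$. Since $\rho_0<0$ there, $\rho$
is smooth on a neighborhood $V$ of $\iota(\Sigma)$ and vanishes on $\iota(\Sigma)$.

Let $\rho_\delta$ be the convolution of $\rho$ with a nonnegative even mollifier at
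scale $\delta>0$. Then $\rho_\delta\ge\rho$ by Jensen's inequality, and the Hessian of
$\rho_\delta$ is at least $2\eta'I$. Take a smooth $\chi:\C^N\to[0,1]$ with compact
support in $V$ and equal to $1$ on $\iota(\Sigma)$, and put
\[
\tilde\rho=\rho_\delta+\chi\cdot(\rho-\rho_\delta).
\]
The second term tends to $0$ in $C^2$. Thus for small $\delta$ the function
$\tilde\rho$ is smooth, has positive definite Hessian, dominates $\rho$, and vanishes
on $\iota(\Sigma)$. As $\iota$ is an immersion on $\D^n$, the function
$\tilde\rho\circ\iota$ is strictly plurisubharmonic, hence negative on $R_c$.
Therefore $D=\{\tilde\rho<0\}\subseteq W$ is a smoothly bounded strongly convex
domain containing $\iota(R_c)$. The connected set $r(D)$ contains $R_c$ and misses
$\Sigma$, so it equals $R_c$.
\end{proof}

\begin{remark}
The construction in (ii), which places a strictly convex submanifold on a smooth
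ovaloid, follows ideas of Ghomi \cite{Gh1}, \cite{Gh2}.
\end{remark}

\section{Faces}

We turn to obstructions. In this section and the next, $\Omega$ is any bounded
domain in $\C^n$, $n\ge2$.

\begin{definition}
A \emph{face function} of $\Omega$ is a holomorphic function $\varphi$ without
critical points on a neighborhood of $\overline\Omega$ such that $|\varphi|<1$ on
$\Omega$, and such that $\Omega$ coincides with $\{|\varphi|<1\}$ near some point of
$\partial\Omega$. The \emph{leaves} of $\varphi$ are the components of its level sets
in $\Omega$.
\end{definition}

The set $\{(p,q):\varphi(p)=\varphi(q)\}$ is a complex submanifold of
$\Omega\times\Omega$. Let $Z(\varphi)$ be the component containing the diagonal. It
contains every pair of points on a common leaf.

\begin{lemma}\label{L:face}
Let $\varphi$ be a face function and $0<t<1$. Let $H:\Omega\times\Omega\to\D$ be
holomorphic, with $H(p,p)=\varphi(p)$ and $d_qH(p,p)=t\,d\varphi_p$ for all $p$. Then
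\[
\psi(p,q)=H(p,q)-(1-t)\varphi(p)-t\varphi(q)
\]
satisfies $\psi=0$ and $d_q\psi=0$ on $Z(\varphi)$.
\end{lemma}

\begin{proof}
Near the distinguished boundary point choose coordinates $(\xi,\zeta)$, with
$\xi=\varphi$, in which $\Omega$ becomes $G\times\D^{n-1}$. Here
$G=\D\cap\{|\xi-\xi_0|<4s\}$ with $|\xi_0|=1$ and $s>0$ small. Write
$H=H(\xi,\zeta,\xi',\zeta')$. By the identity theorem on $Z(\varphi)$, it suffices to
prove the assertion for $\xi=\xi'$ in this chart. We shall use twice that a
holomorphic function on $G$ which tends to $0$ at an arc of the unit circle
vanishes identically.

For fixed $\xi$ and $\zeta$, the function $\zeta'\mapsto H(\xi,\zeta,\xi,\zeta')$ maps
$\D^{n-1}$ into $\D$ and sends $\zeta$ to $\xi$. By the Schwarz--Pick lemma, the
Poincar\'e distance from $H(\xi,\zeta,\xi,\zeta')$ to $\xi$ is bounded independently of
$\xi$. Their difference thus tends to $0$ as $|\xi|\to1$, and so
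\begin{equation}\label{E:leaf}
H(\xi,\zeta,\xi,\zeta')=\xi .
\end{equation}
Hence $\psi$ and its $\zeta'$-derivatives vanish for $\xi=\xi'$.

It remains to show that $a=\partial_{\xi'}H(\xi,\zeta,\xi,\zeta')$ equals $t$. By
\eqref{E:leaf} we have $\partial_\xi H=1-a$ at the same point. Let $|\xi-\xi_0|<s$ and
$\delta=1-|\xi|$, so that $\delta<s$. The disc $G'$ of radius $s$ centered at
$(1-s)\xi/|\xi|$ contains $\xi$ and lies in $G$. The Schwarz lemma for a holomorphic
$F:\D^2\to\D$ states that $\sum_j(1-|z_j|^2)|\partial_jF|\le1-|F|^2$. Applied to $H$
on $G'\times G'$ at $(\xi,\xi)$, it gives
\[
|a|+|1-a|\le\frac{s\,(1-|\xi|^2)}{s^2-(s-\delta)^2}=\frac{s(2-\delta)}{2s-\delta},
\]
and the right side tends to $1$ as $\delta\to0$. Fix $\zeta$ and regard $a$ as a
holomorphic function of $\zeta'$. As $\delta\to0$ these functions are uniformly
bounded, and every limit function has values in $[0,1]$, hence is constant. The
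constant is $t$, since $a=t$ at $\zeta'=\zeta$. Thus for fixed $\zeta,\zeta'$ the function
$a-t$ of $\xi$ tends to $0$ at an arc, and so $a=t$.
\end{proof}

\section{Exhaustions}

We now extract a displacement from a retraction, and more generally from a
sequence of them. The use of limits of transported means goes back to Edigarian
\cite{Ed}, and part (iii) below is a form of Frankel's compactness theorem for
convex maps \cite{Fr}.

\begin{proposition}\label{P:limit}
Suppose that $\Omega$ is the increasing union of domains $\Omega_k$, each a retract of
a convex domain $D_k\subseteq\C^N$. Then there is a displacement $X$ on $\Omega$ such
that the following hold.
\begin{itemize}
\item[(i)] The constants and the components of the maps $X(p,\cdot)$, $p\in\Omega$,
span a space $E$ of dimension at most $N+1$.
\item[(ii)] For each face function $\varphi$, the function
\[
\psi(p,q)=d\varphi_p\bigl(X(p,q)\bigr)-\varphi(q)+\varphi(p)
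\]
satisfies $\psi=0$ and $d_q\psi=0$ on $Z(\varphi)$.
\item[(iii)] Suppose also that each $\Omega_k$ has a convex model, and that
$\Omega=\{u<1\}$ for a continuous plurisubharmonic function $u$ on a neighborhood of
$\overline\Omega$. Then $\Omega$ has a convex model.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\iota_k,r_k$ be the given maps and put
\[
m^k_t(p,q)=r_k\bigl((1-t)\iota_k(p)+t\iota_k(q)\bigr).
\]
This is defined on $\Omega_k\times\Omega_k$ for $0\le t\le1$. It satisfies
$m^k_t(p,p)=p$ and $D_qm^k_t(p,p)=tI$.

We claim that it is also defined for small complex $t$, uniformly in $k$. Let
$V\Subset V'\Subset\Omega$ be domains. By Harnack's inequality and the gradient
estimate for harmonic functions, there is $C$ such that
\[
|h(q)-h(p)|\le C\re h(p)\qquad(p,q\in V)
\]
for all holomorphic $h$ on $V'$ with $\re h>0$. For $k$ so large that
$V'\subseteq\Omega_k$, apply this to $h=\Lambda\circ\iota_k$, where $\Lambda$ is any
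complex affine function with $\re\Lambda>0$ on $D_k$. Since $D_k$ is the intersection
of the open half-spaces containing it, we find that
$(1-t)\iota_k(p)+t\iota_k(q)\in D_k$ for $|t|<1/C$ and $p,q\in V$.

All these maps take values in the bounded set $\Omega$. By Montel's theorem and a
diagonal argument, we may assume that $m^k_t$ converges to a limit $m_t$ locally
uniformly on $\{|t|<1/C\}\times V\times V$ for each $V$ in an exhaustion, and locally
uniformly on $\Omega\times\Omega$ for $t=\frac12,\frac13,\ldots$. Then
$X=\partial_tm_t|_{t=0}$ is the locally uniform limit of the displacements
\[
X^k(p,q)=Dr_k(\iota_k(p))\bigl(\iota_k(q)-\iota_k(p)\bigr).
\]

(i) Any $N+2$ of the functions $1$, $X^k_j(p,\cdot)$ are linearly dependent. After
normalizing the coefficients, the dependence passes to the limit.

(ii) For $t=\frac12,\frac13,\ldots$ the function $H=\varphi\circ m_t$ has modulus at
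most $1$, hence less than $1$ by the maximum principle. Lemma \ref{L:face} applies
to it. If $\psi_t$ is the resulting function, then $\psi_t/t\to\psi$ locally
uniformly as $t\to0$.

(iii) Take the $\iota_k$ to be convex models, normalized by affine maps so that
$\iota_k(p_0)=0$ and $D\iota_k(p_0)=I$ at a fixed point $p_0$. Then
$\iota_k=X^k(p_0,\cdot)$ converges to $\Phi=X(p_0,\cdot)$. Since $D\Phi(p_0)=I$,
Hurwitz's theorem shows that $\Phi$ is injective. By the maximum principle for
$u\circ m_{1/2}$, the map $m_{1/2}$ takes values in $\Omega$. Passing to the limit gives
$\Phi(m_{1/2}(p,q))=\frac12(\Phi(p)+\Phi(q))$. Thus the open set $\Phi(\Omega)$ is
midpoint convex, hence convex.
\end{proof}

\begin{corollary}\label{C:split}
Let $\Phi$ be a convex model and $\varphi$ a face function of $\Omega$. Then there is a
nonzero linear form $\ell$ on $\C^n$ with $d(\ell\circ\Phi)\wedge d\varphi=0$.
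\end{corollary}

\begin{proof}
Apply the preceding proof with $\Omega_k=\Omega$ and $\iota_k=\Phi$. In the coordinates
$w=\Phi(p)$, $w'=\Phi(q)$, and with $F=\varphi\circ\Phi^{-1}$, we have
$\psi=dF_w(w'-w)-F(w')+F(w)$. The identity $d_{w'}\psi=0$ says that $dF$ is constant
along each leaf. So the Hessian of $F$ annihilates $\ker dF$, and is therefore a
multiple of $dF\otimes dF$ at each point. It follows that the ratios
$\partial_aF/\partial_bF$ have zero differential. Hence $dF$ is everywhere
proportional to one linear form $\ell$.
\end{proof}

\begin{remark}
For the polydisc, Corollary \ref{C:split} is Suffridge's splitting theorem for
convex maps \cite{Su}. What we need is that a small piece of each face suffices.
\end{remark}

\section{Retracts without convex models}

By Corollary \ref{C:split}, a domain for which all coordinates are face functions
can be made convex only by changing the coordinates one at a time. We construct an
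$X$-polyhedron of this kind with four boundary points that no such change can make
convex simultaneously.

We begin in $\C^2$, with $p=(x,y)$, $q=(x',y')$, $\Delta x=x'-x$ and $\Delta y=y'-y$. Set
\begin{equation}\label{E:X}
X_\ve(p,q)=\bigl(\Delta x,\ \Delta y+\ve x'(\Delta y)^2\bigr).
\end{equation}
Direct expansion shows that this family factors through $\C^3$, with
\[
\iota_\ve(x,y)=(x,\ y+\ve xy^2,\ xy),\qquad
L_\ve(x,y)=\begin{pmatrix}1&0&0\\ \ve y^2&1&-2\ve y\end{pmatrix}.
\]
Writing $y=\sigma+i\tau$, define polynomials
\begin{align*}
\kappa(\sigma)&=4\sigma^6-5\sigma^4+\tfrac{15}4\sigma^2,\\
k(y)&=\kappa(\sigma)+\tau^4+\tfrac12\bigl(\sigma^2-\tfrac14\bigr)^2\tau^2,\\
\gamma(y)&=2y\bigl(y^2-\tfrac14\bigr)^2,
\end{align*}
and put
\begin{equation}\label{E:u}
u=\kappa(\re x)+k(y)-\tfrac38
+\ve\Bigl(2\re\bigl(x\gamma(y)\bigr)+\tfrac14\bigl(|x|^2+|y|^2-\tfrac12\bigr)\Bigr).
\end{equation}
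Subscripts $x,y$ will denote Wirtinger derivatives. We have
$\kappa''(\sigma)=120(\sigma^2-\frac14)^2$, and for $b=\pm1$,
\begin{equation}\label{E:values}
\begin{gathered}
\kappa(b/2)=\tfrac{11}{16},\qquad\kappa'(b/2)=2b,\qquad k_y(b/2)=b,\\
\gamma(b/2)=\gamma'(b/2)=0,\qquad\gamma''(b/2)=2b.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:k}
The real Hessian of $k$ vanishes at $y=\pm\frac12$ and is positive definite at all
other points with $|y|\le2$.
\end{lemma}

\begin{proof}
With $\omega=\sigma^2-\frac14$ we have
\[
k_{\sigma\sigma}=120\omega^2+(6\omega+1)\tau^2,\qquad
k_{\sigma\tau}=4\sigma\omega\tau,\qquad k_{\tau\tau}=\omega^2+12\tau^2.
\]
For $|y|\le2$ we have $6|\omega|\tau^2\le12|\omega\tau|\le72\omega^2+\frac12\tau^2$. So
$k_{\sigma\sigma}\ge48\omega^2+\frac12\tau^2$, while
$k_{\sigma\tau}^2\le64\omega^2\tau^2$. Thus $k_{\sigma\sigma}$ and the determinant are
positive unless $\omega=\tau=0$.
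\end{proof}

\begin{lemma}\label{L:R}
For small $\ve>0$ the set $R=\{p\in\D^2:u(p)<1\}$ is an $X_\ve$-polyhedron.
\end{lemma}

\begin{proof}
It contains the origin. On $P\times P$ we have $B_X(|x|^2)=|\Delta x|^2$ and
$B_X(|y|^2)\ge(1-8\ve)|\Delta y|^2$, so it remains to show that $B_X(u)\ge0$.

Define the polynomial $\Gamma(y,y')$ by
$\gamma(y')-\gamma(y)-\gamma'(y)\Delta y=\Gamma\cdot(\Delta y)^2$. Then
\[
B_0\bigl(2\re(x\gamma)\bigr)=2\re\bigl(x'\Gamma\,(\Delta y)^2+\gamma'(y)\Delta x\Delta y\bigr).
\]
Also $B_X(u)=B_0(u)-2\ve\re\bigl(u_y(p)x'(\Delta y)^2\bigr)$, where
$u_y(p)=k_y(y)+O(\ve)$. Since $\kappa$ is convex and
$2|\gamma'\Delta x\Delta y|\le\frac14|\Delta x|^2+4|\gamma'|^2|\Delta y|^2$, we obtain
\begin{equation}\label{E:est}
B_X(u;p,q)\ge B_0(k;y,y')+\ve\bigl(\tfrac14-\theta(y,y')-C\ve\bigr)|\Delta y|^2,
\end{equation}
where $C$ is a constant and
\[
\theta(y,y')=4|\Gamma(y,y')-k_y(y)|+4|\gamma'(y)|^2 .
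\]
By \eqref{E:values}, the continuous function $\theta$ vanishes at the two points
$y=y'=\pm\frac12$.

Let $\nu(y)$ be the least eigenvalue of the Hessian of $k$. Taylor's formula gives
$B_0(k;y,y')\ge\mu(y,y')|\Delta y|^2$ with
\[
\mu(y,y')=\int_0^1(1-s)\,\nu(y+s\Delta y)\,ds .
\]
By Lemma \ref{L:k}, the continuous function $\mu$ is nonnegative on
$\{|y|,|y'|\le2\}$ and vanishes only at the same two points. Where $\theta\le\frac18$,
the right side of \eqref{E:est} is nonnegative once $C\ve\le\frac18$. On the compact
set where $\theta\ge\frac18$, the function $\mu$ has a positive minimum and $\theta$ is
bounded. So the right side is nonnegative there too when $\ve$ is small.
\end{proof}

\begin{proposition}\label{P:nomodel}
For small $\ve>0$ and $n\ge2$, the domain $\Omega=R\times\D^{n-2}$ has no convex model.
\end{proposition}

\begin{proof}
For $\ve=0$, and hence for small $\ve$, we have $u<1$ at the points $(0,0)$, $(i,0)$,
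$(0,i)$, $(\pm\frac12,0)$ and $(0,\pm\frac12)$. The first three show that all $n$
coordinates are face functions of $\Omega$. The others show that both coordinate
projections of $R$ contain $\pm\frac12$.

Suppose that $\Phi$ is a convex model. Corollary \ref{C:split} provides linear forms
$\ell_j$ such that $d(\ell_j\circ\Phi)$ is a nonvanishing multiple of $dz_j$. They are
linearly independent, so we may take them as coordinates on the target. By Lemma
\ref{L:bary} and Proposition \ref{P:means}, the slices of $R$ on which $x$ or $y$ is
constant are connected. Hence so are the level sets of each $z_j$ in $\Omega$, and
\[
\Phi(z)=\bigl(g_1(z_1),\ldots,g_n(z_n)\bigr),
\]
where $g_j$ is holomorphic with $g_j'\ne0$ on the $j$th projection of $\Omega$.
Projecting to the first two coordinates, we may assume that $n=2$. For $a,b=\pm1$ put
\[
\alpha_a=\frac{g_1''(a/2)}{g_1'(a/2)},\qquad\beta_b=\frac{g_2''(b/2)}{g_2'(b/2)}.
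\]

Fix $a,b$, and let $p=(a/2,b/2)$ and $\lambda=1+\ve/8$. By \eqref{E:u},
\eqref{E:values} and Lemma \ref{L:k}, at $p$ we have
\[
u=1,\qquad(u_x,u_y)=\lambda(a,b),\qquad u_{xx}=u_{xy}=0,\qquad u_{yy}=\ve ab,
\]
and the Levi form of $u$ is $\frac\ve4|v|^2$. In particular $p$ is a smooth boundary
point of $R$.

The map $\Phi=(g_1,g_2)$ is holomorphic near $p$. Since it is a homeomorphism of $R$
onto $\Phi(R)$, the point $\Phi(p)$ lies on the boundary of $\Phi(R)$. A supporting
hyperplane there yields a function
\[
h=c_0+c_1g_1(x)+c_2g_2(y)
\]
with $h(p)=0$, $dh_p\ne0$ and $\re h<0$ on $R$. After multiplying $h$ by a positive
number, we have $(h_x,h_y)=(u_x,u_y)$ at $p$. Consequently, at $p$,
\[
h_{xx}=\lambda a\alpha_a,\qquad h_{xy}=0,\qquad h_{yy}=\lambda b\beta_b .
\]

The restriction of $\re h$ to $\{u=1\}$ has a local maximum at $p$. So the real
Hessian of $2\re h-u$ is nonpositive on the tangent space at $p$. We evaluate it on
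the tangent vectors $e^{i\vartheta}(a,-b)$ and obtain
\[
2\re\Bigl(e^{2i\vartheta}\bigl(\lambda(a\alpha_a+b\beta_b)-\ve ab\bigr)\Bigr)-\ve\le0
\]
for all real $\vartheta$. Thus the four numbers
\[
E_{ab}=\lambda(a\alpha_a+b\beta_b)-\ve ab
\]
have modulus at most $\ve/2$. But
\[
\sum_{a,b=\pm1}ab\,E_{ab}=\lambda\sum_{a,b=\pm1}(b\alpha_a+a\beta_b)-4\ve=-4\ve,
\]
so $4\ve\le2\ve$, a contradiction.
\end{proof}

We can now answer the first question in every dimension.

\begin{theorem}\label{T:main}
Let $2\le n<N$. There is a bounded strongly pseudoconvex domain in $\C^n$ with
real-analytic boundary that is a retract of a bounded strongly convex domain in
$\C^N$ with $C^\infty$ boundary, but is not biholomorphic to any convex domain.

If $n=1$ or $n=N$, then every $n$-dimensional holomorphic retract of a bounded
convex domain in $\C^N$ is biholomorphic to a convex domain.
\end{theorem}

\begin{proof}
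Extend \eqref{E:X} to $\C^n$ by the components $q_j-p_j$ for $j\ge3$. The extended
family factors through $\C^N$, with
\[
\iota_\ve=(x,\ y+\ve xy^2,\ z_3,\ldots,z_n,\ xy,\ 0,\ldots,0).
\]
Fix a small $\ve>0$. By Lemma \ref{L:R}, $\Omega=R\times\D^{n-2}$ is an
$X_\ve$-polyhedron. By Lemma \ref{L:U}, Proposition \ref{P:means} and Theorem
\ref{T:retract}(ii), each of its sublevel sets $\Omega_c$ is a strongly pseudoconvex
domain with real-analytic boundary and a retract of the required kind.

Suppose that $\Omega_c$ had a convex model for arbitrarily large $c$. The maximum of
the defining functions of $\Omega$ is plurisubharmonic by Lemma \ref{L:U}, so
Proposition \ref{P:limit}(iii) would give a convex model of $\Omega$. This contradicts
Proposition \ref{P:nomodel}. Hence $\Omega_c$ has no convex model once $c$ is large.

A retract of dimension $N$ is open and closed, so it is the whole domain. A retract
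of dimension $1$ is a simply connected Riemann surface with a nonconstant bounded
holomorphic function, so it is a disc.
\end{proof}

\begin{remark}
For $n=2$ and $N=3$ the retract is an open piece of the quadric
$w_1w_2=w_3+\ve w_3^2$.
\end{remark}

\section{Polyhedra with three faces}

We finally separate means from retracts. Let $g$ be an entire function on $\C^2$,
and put
\[
f(x,y)=x+y+\ve g(x,y),\qquad\Omega_f=\{(x,y)\in\D^2:|f(x,y)|<1\}.
\]
For small $\ve$, the functions $x$, $y$ and $f$ satisfy the conditions on a face
function at $(1,-\frac12)$, at $(-\frac12,1)$, and at a point of $\{f=1\}$ near
$(\frac12,\frac12)$, respectively.

\begin{proposition}\label{P:web}
For small $\ve$ the set $\Omega_f$ is an $X_\ve$-polyhedron for a suitable family
$X_\ve$, and hence is a domain with holomorphic means of all orders. If $g$ is a
polynomial, the family factors through some $\C^N$.
\end{proposition}

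\begin{proof}
Write $\Delta f=f(q)-f(p)$, evaluate all derivatives at $p$, and set
\[
\lambda=\frac{f_{xy}}{2f_xf_y},\qquad
S=\Delta f-\lambda(\Delta f)^2-f_x\Delta x-f_y\Delta y .
\]
For $p$ in a fixed bounded set and $\ve$ small, $S$ is an entire function of
$(\Delta x,\Delta y)$. Its coefficients of $1$, $\Delta x$, $\Delta y$ and
$\Delta x\Delta y$ vanish. Collecting first the monomials divisible by $(\Delta x)^2$,
we write $S=S_1(\Delta x)^2+S_2(\Delta y)^2$. As $\ve\to0$, both $\lambda$ and $S$ tend
to $0$ locally uniformly, and by the Cauchy estimates so do $S_1$ and $S_2$. Define
\[
X_\ve=\Bigl(\Delta x+\frac{S_1}{f_x}(\Delta x)^2,\ \Delta y+\frac{S_2}{f_y}(\Delta y)^2\Bigr).
\]
Then $df_p(X_\ve)=\Delta f-\lambda(\Delta f)^2$. So for each $\varphi\in\{x,y,f\}$ we
have $d\varphi_p(X_\ve)=\Delta\varphi+h\,(\Delta\varphi)^2$, where $h\to0$ uniformly on
$P'\times P'$. For small $\ve$ it follows that
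\[
B_X(|\varphi|^2;p,q)=|\Delta\varphi|^2
-2\re\bigl(\overline{\varphi(p)}\,h\,(\Delta\varphi)^2\bigr)\ge\tfrac12|\Delta\varphi|^2 .
\]
Thus $\Omega_f$ is an $X_\ve$-polyhedron, and Proposition \ref{P:means} applies.

If $g$ has degree at most $d$, where $d\ge1$, then $X_\ve$ is a polynomial in $q$ of
degree at most $2d$ that vanishes at $q=p$. It therefore factors through the map
$\iota$ that lists the nonconstant monomials of degree at most $2d$, beginning with
$x$ and $y$. The coefficient matrix tends to $\pi$ because $X_\ve\to X_0$.
\end{proof}

\begin{example}
For small $\ve>0$ the domain
\[
\{(x,y):|x|<1,\ |y|<1,\ |x+y+\ve x^2y|<1\}
\]
is a retract of a bounded convex domain, by Theorem \ref{T:retract}(i). It has no
convex model. For a model $\Phi$, Corollary \ref{C:split} would give three pairwise
independent linear forms on $\C^2$, which we may scale to have sum zero. Composing
them with $\Phi$ gives a relation $g_1(x)+g_2(y)+g_3(f)=0$ near the origin, with
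$g_j'\ne0$. Then $f_x/f_y=g_1'(x)/g_2'(y)$, so
$\partial_x\partial_y\log(f_x/f_y)=0$. But this expression, the Blaschke curvature
\cite{BB} of the web of level curves of $x,y,f$, equals $2\ve$ at the origin.
\end{example}

A retraction from a convex domain of higher dimension imposes a weaker relation of
the same kind.

\begin{lemma}\label{L:rank}
Let $\ve$ be small, and suppose that $\Omega_f$ is an increasing union of retracts of
convex domains in $\C^N$. Put $K=(N+1)!$. Then on some polydisc in $\C^3$ there is a
holomorphic function
\begin{equation}\label{E:F}
F(c_1,c_2,c_3)=\sum_{\nu=1}^K A_\nu(c_1)B_\nu(c_2)C_\nu(c_3),
\end{equation}
not identically zero, that vanishes on a nonempty open part of the graph of $f$.
\end{lemma}

\begin{proof}
Take $X$ and $E$ from Proposition \ref{P:limit}, and let
$\varphi=(\varphi_1,\varphi_2,\varphi_3)=(x,y,f)$. For each $j$ choose a coordinate
bidisc $V_j\subseteq\Omega_f$ around the origin with first coordinate $\varphi_j$. Let
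$E_j(c)$ be the space of functions in $E$ that vanish on the disc
$V_j\cap\{\varphi_j=c\}$. It is the common kernel of evaluation functionals that
depend holomorphically on $c$. So its dimension is minimal on a dense open set of
$c$, over which $E_j$ is a holomorphic vector bundle. Since the $\varphi_j$ are open
maps, there are a point $p^0\in V_1\cap V_2\cap V_3$ and a polydisc $Q$ around
$\varphi(p^0)$ over which all three bundles have holomorphic frames. The sum map
\[
M(c):E_1(c_1)\oplus E_2(c_2)\oplus E_3(c_3)\to E\qquad(c\in Q)
\]
is then a holomorphic matrix with at most $N+1$ rows, and each of its columns
depends on only one variable.

We claim that for $p$ near $p^0$ the rank of $M(\varphi(p))$ is less than the maximal
rank of $M$ on $Q$. Put $e_j=(d\varphi_j)_p(X(p,\cdot))$. By Proposition
\ref{P:limit}(ii), $e_j\in E_j(\varphi_j(p))$. Moreover
$(f_x(p)e_1,f_y(p)e_2,-e_3)$ lies in the kernel of $M(\varphi(p))$. If the rank were
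maximal there, this vector would extend to a local holomorphic section of $\ker M$.
Restrict the section to the line $c=\varphi(p)+(0,0,s)$ and call it
$(v_1(s),v_2(s),v_3(s))$. The functions $v_1(s)$ and $v_2(s)$ vanish at $p$, and hence
so does $v_3(s)$.

Write $p=(\xi_0,\zeta_0)$ in the coordinates of $V_3$, and set
$v(s,\xi)=v_3(s)(\xi,\zeta_0)$. We have just seen that $v(s,\xi_0)=0$. Also
$v(s,\xi_0+s)=0$, because $v_3(s)\in E_3(\xi_0+s)$. Therefore
$\partial_\xi v(0,\xi_0)=0$. But $v_3(0)=-e_3$ has differential $-df_p$ at $p$, since
$D_qX(p,p)=I$, so this derivative is $-1$. The claim follows.

Let $F$ be a minor of $M$ of the largest size among those that are not identically
zero. By the claim it vanishes on the graph of $f$ near $\varphi(p^0)$, and expanding
the determinant gives the form \eqref{E:F}.
\end{proof}

The next step is a count of Taylor coefficients of the kind used by Hilbert and
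Ostrowski for superpositions of analytic functions \cite{Os}.

\begin{lemma}\label{L:jets}
Under the hypotheses of Lemma \ref{L:rank}, the numbers $\partial^\alpha f(0)$,
$1\le|\alpha|\le6K$, are algebraically dependent over $\Q$.
\end{lemma}

\begin{proof}
Not all derivatives $\partial_3^lF$ vanish on the given part of the graph, and each
of them has the form \eqref{E:F}. Replacing $F$ by one of them and shrinking, we may
assume that $F=0$ and $\partial_3F\ne0$ there.

Put $d=6K$. Implicit differentiation expresses each $\partial^\alpha f$,
$1\le|\alpha|\le d$, as a universal rational function over $\Q$ of the $3K(d+1)$
quantities
\[
A_\nu^{(l)}(x),\quad B_\nu^{(l)}(y),\quad C_\nu^{(l)}(f(x,y))
\qquad(1\le\nu\le K,\ 0\le l\le d),
\]
with a power of $\partial_3F$ as denominator. The number of these rational functions
is $d(d+3)/2=3K(d+3)$, which exceeds the number of variables. So they satisfy a
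nonzero polynomial relation over $\Q$. The entire functions $\partial^\alpha f$
satisfy this relation on an open set, hence also at the origin.
\end{proof}

\begin{theorem}\label{T:infinite}
\textup{(i)} There is a bounded analytic polyhedron in $\C^2$ that has holomorphic
means of all orders, but is not a retract of a convex domain in $\C^N$ for any $N$.

\textup{(ii)} For each $N$ there is a bounded strongly pseudoconvex domain in $\C^2$
with real-analytic boundary that is a retract of a smoothly bounded strongly convex
domain of finite dimension, but of no convex domain in $\C^N$.
\end{theorem}

\begin{proof}
Choose algebraically independent numbers $c_\alpha\in[0,1]$, $|\alpha|\ge1$.

(i) Let $g=\sum c_\alpha x^{\alpha_1}y^{\alpha_2}/\alpha!$, an entire function, and let
$\ve>0$ be small and rational. By Proposition \ref{P:web}, $\Omega_f$ has holomorphic
means of all orders. Each derivative $\partial^\alpha f(0)$ equals $\ve c_\alpha$ or
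$1+\ve c_\alpha$, so these derivatives are algebraically independent. By Lemma
\ref{L:jets}, $\Omega_f$ is not a retract of a convex domain in any $\C^N$.

(ii) Truncate $g$ at degree $6(N+1)!$ and again take $\ve>0$ small and rational. By
Proposition \ref{P:web}, Lemma \ref{L:U} and Theorem \ref{T:retract}(ii), $\Omega_f$ is
exhausted by strongly pseudoconvex domains with real-analytic boundary that are
retracts of smoothly bounded strongly convex domains. By Lemma \ref{L:jets}, they
cannot all be retracts of convex domains in $\C^N$.
\end{proof}

The polyhedron in Theorem \ref{T:infinite}(i) has corners and Levi-flat faces, and
the proof uses the faces in an essential way. We do not know whether a smoothly
bounded strongly pseudoconvex domain with a holomorphic mean must be a retract of
some finite-dimensional convex domain. By part (ii), the dimension required could
not be bounded in terms of the dimension of the domain.

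\begin{thebibliography}{99}

\bibitem{AWY} A. A. Abouhajar, M. C. White and N. J. Young, A Schwarz lemma for a
domain related to $\mu$-synthesis, J. Geom. Anal. 17 (2007), 717--750.

\bibitem{Au} G. Aumann, Aufbau von Mittelwerten mehrerer Argumente II
(Analytische Mittelwerte), Math. Ann. 111 (1935), 713--730.

\bibitem{BM} G. P. Balakumar and J. Mammen, Exploring holomorphic retracts,
arXiv:2401.14700.

\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, Berlin,
1938.

\bibitem{Co} C. Costara, The symmetrized bidisc and Lempert's theorem, Bull. London
Math. Soc. 36 (2004), 656--662.

\bibitem{Ed} A. Edigarian, A note on C. Costara's paper: ``The symmetrized bidisc
and Lempert's theorem'', Ann. Polon. Math. 83 (2004), 189--191.

\bibitem{Fr} S. Frankel, Complex geometry of convex domains that cover varieties,
Acta Math. 163 (1989), 109--149.

\bibitem{Gh1} M. Ghomi, Strictly convex submanifolds and hypersurfaces of positive
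curvature, J. Differential Geom. 57 (2001), 239--271.

\bibitem{Gh2} M. Ghomi, The problem of optimal smoothing for convex functions,
Proc. Amer. Math. Soc. 130 (2002), 2255--2259.

\bibitem{GZ} G. Ghosh and W. Zwonek, Holomorphic retracts in the Lie ball and the
tetrablock, arXiv:2406.18396.

\bibitem{HS} L. F. Heath and T. J. Suffridge, Holomorphic retracts in complex
$n$-space, Illinois J. Math. 25 (1981), 125--135.

\bibitem{Ka} H. Karcher, Riemannian center of mass and mollifier smoothing, Comm.
Pure Appl. Math. 30 (1977), 509--541.

\bibitem{Le} L. Lempert, Holomorphic retracts and intrinsic metrics in convex
domains, Anal. Math. 8 (1982), 257--261.

\bibitem{Os} A. Ostrowski, \"Uber Dirichletsche Reihen und algebraische
Differentialgleichungen, Math. Z. 8 (1920), 241--298.

\bibitem{Su} T. J. Suffridge, The principle of subordination applied to functions
of several variables, Pacific J. Math. 33 (1970), 241--248.

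\bibitem{Vi} J.-P. Vigu\'e, Points fixes d'applications holomorphes dans un domaine
born\'e convexe de $\C^n$, Trans. Amer. Math. Soc. 289 (1985), 345--353.

\bibitem{Za} P. Zapa{\l}owski, Geometric properties of domains related to
$\mu$-synthesis, arXiv:1410.6352.

\end{thebibliography}

\end{document}
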